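\documentclass[a4paper,12pt,onecolumn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Matrix Product Representations of Dimension below $2^n$
for the Bethe Vectors of the Asymmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bethe vectors of the asymmetric exclusion process (ASEP) on a ring of
$L$ sites with $n$ holes are known to be traces of products of matrices of
dimension $2^n$. We reduce this dimension by an exponential factor. For all
hopping rates, and in fact for any factorized scattering, we construct an
exact representation of dimension $e^{n/2+o(n)}$ ($\sqrt e\simeq1.65$), in
which the matrices of a particle and of a hole do not depend on $L$. In the
totally asymmetric case we reach $2^{n/2}$ up to a factor polynomial in $L$,
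and we prove that this is optimal. We also show that no reduction is possible
if the quadratic algebra is kept or, at low enough density of holes, if the
boundary matrix has rank one.

\medskip\noindent Keywords: ASEP, Matrix Product Ansatz, Bethe Ansatz,
bond dimension.

\medskip\noindent Pacs numbers: 05.40.-a, 02.30.Ik
\end{abstract}

\section{Introduction}

The asymmetric simple exclusion process (ASEP) describes particles that hop
with a bias on a lattice and cannot share a site. It is one of the few models
of transport far from equilibrium that can be solved exactly. Its stationary
weights can be written as products of matrices (Derrida {\it et al.} 1993),
and its relaxation modes on a ring are given by the Bethe Ansatz (Gwa and
Spohn 1992).

The two descriptions are closely linked. Alcaraz and Lazo (2004) recast the
Bethe Ansatz as a matrix product built on a quadratic algebra. Golinelli and
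Mallick (2006) derived such an algebra for the ASEP from the algebraic Bethe
Ansatz, together with an explicit representation: a Bethe vector with $n$
holes is the trace of a product of $2^n\times2^n$ matrices, closed by a
boundary matrix of rank one. The same dimension was found for the Heisenberg
chain (Alcaraz and Lazo 2006; Katsura and Maruyama 2010; Murg {\it et al.}
2012) and for arbitrary scattering amplitudes (Ruiz {\it et al.} 2024; Sahu
and Vidal 2024). To our knowledge, $2^n$ has remained the best general bound.

Two results on free fermions suggest where a gain may lie. For Slater
determinants and a boundary matrix of rank one, $2^n$ cannot be improved in
general (Silvi {\it et al.} 2012). On the other hand, Iblisdir {\it et al.}
(2007) wrote the antisymmetric tensor as a trace of Dirac matrices of
dimension about $2^{n/2}$, with an invertible boundary matrix. Their
construction requires the exchange factors to be signs, and does not cover the
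scattering amplitudes of an interacting model.

In this work we show that every Bethe vector of the ASEP admits an exact
representation exponentially smaller than $2^n$ at any fixed density. We let
the quasi-particles wind around the ring, so that each plane wave can be given
its own origin. Finding small matrices then becomes a problem of covering the
permutations by translated paths in $\mathbb Z^n$, which we solve with
$e^{n/2+o(n)}$ lattice points. Coverings of the permutations by small families
of subsets were introduced by Koivisto and Parviainen (2010) to save memory in
algorithms, and have been developed recently (Ameli {\it et al.} 2026; Dallant
and Kozma 2026; Andoni {\it et al.} 2026). We borrow from this literature the
idea of sorting permutations by the order in which groups of indices are used.
There, however, all paths stay in the cube $\{0,1\}^n$, and together they must
visit its $2^n$ vertices. Our gain comes from translating them.

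The paper is organized as follows. Section~\ref{sec:def} fixes the notation
and states the results. The general construction is given in
section~\ref{sec:main}. Section~\ref{sec:tasep} treats the totally asymmetric
process (TASEP), and section~\ref{sec:lower} contains the lower bounds.
Coinciding roots and other models are discussed in section~\ref{sec:gen}. The
appendix proves a linear independence property used in
section~\ref{sec:lower}.

\section{Bethe Ansatz and Matrix Products for ASEP}
\label{sec:def}

We label the sites of the ring by $x=0,\ldots,L-1$, in such a way that a hole
moves from $x$ to $x+1$ with rate $p>0$ and from $x$ to $x-1$ with rate
$q=1-p$, whenever the target site holds a particle. The TASEP is the case
$q=0$. We put $\tau_x=1$ for a particle and $\tau_x=0$ for a hole, and we call
$x_1<\dots<x_n$ the positions of the holes, with $2\le n\le L$.

For complex numbers $z=(z_1,\ldots,z_n)$, let
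\begin{equation}
 f(u,v)=p+quv-u\,,\qquad s_{ij}=\frac{f(z_i,z_j)}{z_j-z_i}\,.
\end{equation}
The {\it Bethe vector} has components
\begin{equation}
 \psi(x_1,\ldots,x_n)=\sum_{\sigma\in\Sigma_n}\psi_\sigma\,,\qquad
 \psi_\sigma=\prod_{a<b}s_{\sigma(a)\sigma(b)}\;
 \prod_{a=1}^n z_{\sigma(a)}^{\,x_a}\,,
\label{eq:psi}
\end{equation}
where $\Sigma_n$ is the symmetric group. It is zero on configurations that do
not have $n$ holes. The sum (\ref{eq:psi}) is an antisymmetric polynomial
divided by $V(z)=\prod_{a<b}(z_b-z_a)$. It is therefore a symmetric polynomial
in $z$, of degree at most $L-1$ in each variable, and is defined for all $z$.
We call $z$ {\it regular} if the $z_i$ are distinct and non-zero and if
$f(z_i,z_j)\ne0$ for all $i\ne j$. For regular $z$, the vector $\psi$
satisfies the eigenvalue equation of the Markov matrix, with eigenvalue
$\sum_i(p/z_i+qz_i-1)$, when
\begin{equation}
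 z_i^L=\prod_{j\ne i}\frac{s_{ij}}{s_{ji}}\qquad(i=1,\ldots,n)\,.
\label{eq:bethe}
\end{equation}
Our results hold whether or not these Bethe equations are satisfied.

A {\it representation} of $\psi$ of dimension $d$ is a triple of $d\times d$
complex matrices $D,E,Q$ such that, for all $2^L$ configurations,
\begin{equation}
 \psi(\tau)=\Tr\Big(Q\prod_{x=0}^{L-1}\big(\tau_xD+(1-\tau_x)E\big)\Big)\,,
\label{eq:mpa}
\end{equation}
the factors being ordered from left to right. This is the form used by
Golinelli and Mallick (2006). They number the sites in the opposite direction,
which amounts to transposing the matrices. Their representation has $d=2^n$
and $\rk Q=1$, and its matrices do not depend on $L$. Moreover
$E=\sum_jE^{(j)}$, and in our conventions
\begin{gather}
 DE^{(j)}=z_jE^{(j)}D\,,\qquad QD=z_1\cdots z_n\,DQ\,,\label{eq:lin}\\
 E^{(j)}E^{(j)}=0\,,\qquad
 E^{(i)}E^{(j)}=\omega_{ij}\,E^{(j)}E^{(i)}\quad(i\ne j)\,,\label{eq:quad}
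\end{gather}
where the scalars $\omega_{ij}$ are finite and non-zero for regular $z$.

We shall prove the following four statements.

\medskip\noindent{\bf (A)} {\it For all $p$ and all regular $z$, the vector
$\psi$ has a representation with
\begin{equation}
 \ln d\;\le\;\frac n2+C\,n^{3/4}\ln n\,,
\label{eq:A}
\end{equation}
where $C$ is an absolute constant. The matrices $D$ and $E$ do not depend on
$L$, the matrix $D$ is diagonal, and the relations (\ref{eq:lin}) hold.}

\medskip\noindent{\bf (B)} {\it For $q=0$, all $z$ and every integer
$0\le\nu\le n/2$, there is a representation with
\begin{equation}
 d=(n+1)(L-n+1)\,2^{\,n-\nu}\,,\qquad \rk Q=2^\nu\,.
\label{eq:B}
\end{equation}}

\noindent{\bf (C)} {\it Let $z$ be regular. If $L\ge4n-2$, or if $q=0$ and
$L\ge2n$, every representation satisfies
\begin{equation}
 d\cdot\rk Q\;\ge\;2^n\,.
\label{eq:C}
\end{equation}
For $L\ge 3n-2$, the same holds with $\binom{n}{\lfloor n/2\rfloor}$ in place
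of $2^n$.}

\medskip\noindent{\bf (D)} {\it Let $z$ be regular, and suppose that distinct
subsets $A$ of the same size have distinct products $\prod_{i\in A}z_i$. If
the same $D$ and $E$ represent $\psi$ for arbitrarily large $L$, with $Q$
allowed to depend on $L$, then
\begin{equation}
 d\;\ge\;3^{n/3}\,(n+1)^{-2/3}\,.
\label{eq:D}
\end{equation}}

Since $\rk Q\le d$, statements (B) and (C) determine the minimal dimension
$d_{\min}$ for the TASEP up to a polynomial factor. For regular $z$ and
$L\ge2n$,
\begin{equation}
 2^{n/2}\;\le\;d_{\min}\;\le\;(n+1)(L-n+1)\,2^{\lceil n/2\rceil}\,.
\label{eq:sharp}
\end{equation}

\section{Derivation of a Smaller Matrix Product Representation}
\label{sec:main}

In this section $z$ is regular and we prove (A).

\subsection{Matrix products from paths in $\mathbb Z^n$}

Let $e_1,\ldots,e_n$ be the unit vectors of $\mathbb Z^n$, let $\one$ be their
sum, and write $z^h=\prod_iz_i^{h_i}$. On the space with basis $\langle h|$,
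$h\in\mathbb Z^n$, we define
\begin{equation}
 \langle h|D=z^{\one-h}\langle h|\,,\qquad
 \langle h|E^{(j)}=z^{\one-h-e_j}\prod_{i\ne j}s_{ij}^{\,h_i}\;
 \langle h+e_j|\,,\qquad E=\sum_{j=1}^nE^{(j)}\,.
\label{eq:DE}
\end{equation}
For $c\in\mathbb Z^n$ and $\sigma\in\Sigma_n$, we call {\it $\sigma$-path from
$c$} the sequence
\begin{equation}
 h^{(a)}=c+e_{\sigma(1)}+\dots+e_{\sigma(a)}\,,\qquad a=0,\ldots,n\,.
\end{equation}

Let $W$ be the product of $L$ matrices that appears in (\ref{eq:mpa}), and
expand each $E$ in the element $\langle c|W|c+\one\rangle$. Every coordinate
must be raised exactly once. The element thus vanishes unless there are $n$
holes, and it is then a sum over the $n!$ paths from $c$. Let us compute the
weight of the $\sigma$-path. Each site gives a factor $z^{\one-h}$, where $h$
is the state reached just after that site. The variable $z_j$ with
$j=\sigma(a)$ therefore has the total exponent
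\[
 x_a(1-c_j)-(L-x_a)c_j=x_a-Lc_j\,.
\]
The exponent of $s_{ij}$ is $c_i+1$ if $i$ comes before $j$ in $\sigma$, and
$c_i$ otherwise. Hence the weight is
\begin{equation}
 \theta^{\,c}\,\psi_\sigma\,,\qquad\text{with}\qquad
 \theta_i=z_i^{-L}\prod_{j\ne i}s_{ij}\ne0\,.
\label{eq:weight}
\end{equation}
The factor $\theta^c$ depends neither on $\sigma$ nor on the configuration, so
it can be removed by the boundary matrix. Different terms of the Bethe vector
can then be produced from different starting points.

Let $\mathcal S$ be a finite subset of $\mathbb Z^n$. We keep only the rows
and columns of (\ref{eq:DE}) that are indexed by $\mathcal S$, and we set
\begin{equation}
 Q=\sum_{c\,:\ c,\,c+\one\in\mathcal S}\theta^{-c}\,|c+\one\rangle\langle c|\,.
\label{eq:Q}
\end{equation}
These matrices satisfy (\ref{eq:lin}), as one sees from the diagonal entries
of $D$. The truncation deletes the paths that leave $\mathcal S$. By
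(\ref{eq:weight}),
\begin{equation}
 \Tr(QW)=\sum_{\sigma\in\Sigma_n}N_{\mathcal S}(\sigma)\,\psi_\sigma\,,
\end{equation}
where $N_{\mathcal S}(\sigma)$ is the number of $\sigma$-paths contained in
$\mathcal S$. We say that the sets $\mathcal S_1,\mathcal S_2,\ldots$ form an
{\it exact cover} if
\begin{equation}
 \sum_\kappa N_{\mathcal S_\kappa}(\sigma)=1\qquad
 \text{for every }\sigma\in\Sigma_n\,.
\label{eq:cover}
\end{equation}
Taking the direct sum of the corresponding matrices, we conclude that {\it an
exact cover gives a representation of $\psi$ of dimension
$\sum_\kappa|\mathcal S_\kappa|$.} Only $Q$ depends on $L$. The cube
$\{0,1\}^n$ alone is an exact cover, and it gives the known dimension $2^n$.
We now look for smaller ones.

\subsection{Choice of the starting point}

We divide $\{1,\ldots,n\}$ into non-empty groups $\Gamma_1,\ldots,\Gamma_G$ of
sizes $g_1,\ldots,g_G$, and we choose integer {\it offsets}
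$0\le r_\alpha<g_\alpha$. A vector $h$ is {\it pure} if, in each group, its
entries lie all in $\{0,1\}$ or all in $\{0,-1\}$. The {\it count vector}
$k(h)\in\mathbb Z^G$ of $h$, and the count vector of a permutation after $a$
steps, are defined by
\begin{equation}
 k_\alpha(h)=r_\alpha+\sum_{i\in\Gamma_\alpha}h_i\,,\qquad
 k^\sigma_\alpha(a)=\big|\Gamma_\alpha\cap\{\sigma(1),\ldots,\sigma(a)\}\big|\,.
\end{equation}
A count vector $k$ is {\it admissible} if $0\le k_\alpha\le g_\alpha$ for all
$\alpha$. The number of pure vectors with a given admissible count vector is
\begin{equation}
 w_r(k)=\prod_{\alpha=1}^G\binom{g_\alpha}{|k_\alpha-r_\alpha|}\,.
\label{eq:w}
\end{equation}

The construction rests on the following fact. {\it For each $\sigma$ there is
exactly one $\sigma$-path made of pure vectors with admissible count vectors.
Along this path, $k(h^{(a)})=k^\sigma(a)$.}

Indeed, $k_\alpha(c+\one)=k_\alpha(c)+g_\alpha$, so admissibility at both ends
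forces $k(c)=0$, and then $k(h^{(a)})=k^\sigma(a)$. For each $\alpha$, there
is a step at which $k^\sigma_\alpha(a)=r_\alpha$. At this step the entries of
$h^{(a)}$ in $\Gamma_\alpha$ add up to zero, and purity forces them all to
vanish. It follows that $c_i=-1$ for the first $r_\alpha$ members of
$\Gamma_\alpha$ in the order $\sigma$, and that $c_i=0$ for the other members.
This determines $c$. Conversely, for this $c$, the restriction of $h^{(a)}$ to
a group is the difference of the indicator functions of two nested sets. Hence
$h^{(a)}$ is pure.

The product (\ref{eq:w}) is close to $2^n$ only when all the numbers
$|k_\alpha-r_\alpha|$ are simultaneously close to $g_\alpha/2$. We shall use
the offsets to prevent this. We write $H(t)=-t\ln t-(1-t)\ln(1-t)$ and use the
standard bounds $\binom gj\le e^{gH(j/g)}$ and
$\sum_{j\le g/4}\binom gj\le e^{gH(1/4)}$.

\subsection{Two groups}

The mechanism is already visible for $n=8m$ and two groups of size $4m$. Let
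$\mathcal S_1$ be the set of pure vectors whose count vector, for the offsets
$(3m,m)$, is admissible and satisfies
\[
 k_1\ge2m\qquad\text{or}\qquad k_2<2m\,.
\]
By the fact just proved, $N_{\mathcal S_1}(\sigma)=1$ if $k_1^\sigma$ reaches
$2m$ before $k_2^\sigma$ does, and $N_{\mathcal S_1}(\sigma)=0$ otherwise.
Exchanging the two groups gives a set $\mathcal S_2$, and the pair is an exact
cover.

A vector of $\mathcal S_1$ has $|k_1-3m|\le m$ or $|k_2-m|\le m$, so it has at
most $m$ non-zero entries in one of the two groups. This leaves at most
$2e^{4mH(1/4)}=2\,(256/27)^m$ possibilities in that group, and fewer than
$2^{4m+1}$ in the other. Therefore
\begin{equation}
 d\;\le\;16\,(4096/27)^{n/8}\;<\;16\times1.874^{\,n}\,.
\end{equation}
The first bound is below $2^n$ for $m\ge6$, that is from $n=48$ on.

\subsection{Many groups}

To obtain (\ref{eq:A}), we set
\begin{equation}
 g=\lceil n^{1/2}\rceil\,,\qquad m=\lceil n^{1/4}\rceil\ge2\,,\qquad
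 b=\lceil n/m\rceil\,,
\end{equation}
and we take $G\le g$ groups, each of size at most $g$. We observe the count
vector of a permutation at the steps $a_\mu=\lfloor\mu n/m\rfloor$,
$\mu=0,\ldots,m$, which are at most $b$ apart. The list
\[
 \kappa=(\kappa_0,\ldots,\kappa_m)\,,\qquad\kappa_\mu=k^\sigma(a_\mu)\,,
\]
will be called the {\it schedule} of $\sigma$. As $\kappa_0=0$, there are at
most $(g+1)^{gm}$ schedules.

We first show that {\it for each schedule there are offsets $r$ such that}
\begin{equation}
 \ln w_r(\kappa_\mu)\le\frac n2+u\quad(\mu=0,\ldots,m-1)\,,\qquad
 u=g^{3/2}\sqrt{\ln m}\,.
\label{eq:offsets}
\end{equation}
Draw the $r_\alpha$ independently and uniformly, and fix an admissible $k$. By
the symmetry of the binomial coefficients, the factor of index $\alpha$ in
(\ref{eq:w}) equals $\binom{g_\alpha}{j}$, where
$j\in\{0,\ldots,g_\alpha-1\}$ is the residue of $k_\alpha-r_\alpha$ modulo
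$g_\alpha$. This residue is uniformly distributed. The mean of the logarithm
of the factor is thus
\begin{equation}
 \frac1{g_\alpha}\sum_{j=0}^{g_\alpha-1}\ln\binom{g_\alpha}{j}
 \;\le\;\sum_{j=0}^{g_\alpha-1}H\Big(\frac j{g_\alpha}\Big)
 \;\le\;g_\alpha\int_0^1H(t)\,dt=\frac{g_\alpha}2\,.
\end{equation}
The second inequality holds because $H$ is concave and vanishes at $0$ and
$1$, so that the trapezoidal rule underestimates its integral. Hence
$\ln w_r(k)$ has mean at most $n/2$. It is a sum of $G$ independent terms with
values in $[0,g]$. By the inequality of Hoeffding (1963), it exceeds $n/2+u$
with probability at most $\exp(-2u^2/(Gg^2))\le m^{-2}$. One of the $m$
conditions (\ref{eq:offsets}) therefore fails with probability at most
$1/m<1$, and suitable offsets exist.

For each schedule $\kappa$ we fix such offsets, and we define
\begin{equation}
 \mathcal S_\kappa=\big\{h\text{ pure}\ :\
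 \kappa_\mu\le k(h)\le\kappa_{\mu+1}\text{ for some }0\le\mu<m\big\}\,,
\label{eq:Sk}
\end{equation}
the inequalities being understood component by component.

These sets form an exact cover. All count vectors in (\ref{eq:Sk}) are
admissible, so $\mathcal S_\kappa$ contains at most one $\sigma$-path, along
which the count vector is $k^\sigma(a)$. If $\sigma$ has schedule $\kappa$,
this path does lie in $\mathcal S_\kappa$, because $k^\sigma(a)$ increases
with $a$. Conversely, suppose that it lies in $\mathcal S_\kappa$. Every count
vector allowed by (\ref{eq:Sk}) is either $\le\kappa_\mu$ or $\ge\kappa_\mu$,
for each $\mu$. The components of $k^\sigma(a_\mu)$ and of $\kappa_\mu$ have
the same sum $a_\mu$, so these two vectors are equal. Thus
$N_{\mathcal S_\kappa}(\sigma)$ is $1$ if $\sigma$ has schedule $\kappa$ and
$0$ otherwise, which proves (\ref{eq:cover}).

It remains to count. The box $\kappa_\mu\le k\le\kappa_{\mu+1}$ has sides
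$\delta_\alpha$ with $\sum_\alpha\delta_\alpha\le b$, so it contains
$\prod_\alpha(1+\delta_\alpha)\le2^b$ points. Each of them is reached from
$\kappa_\mu$ in at most $b$ unit steps, and one step multiplies (\ref{eq:w})
by at most $g$. With (\ref{eq:offsets}), this gives
$|\mathcal S_\kappa|\le m\,(2g)^b\,e^{n/2+u}$. Summing over the schedules, we
find
\begin{equation}
 \ln d\;\le\;\frac n2+g^{3/2}\sqrt{\ln m}+b\ln(2g)+gm\ln(g+1)+\ln m\,.
\end{equation}
The last four terms are $O(n^{3/4}\ln n)$, and (A) is proved.

\section{The Totally Asymmetric Case}
\label{sec:tasep}

For $q=0$ we have $f(u,v)=1-u$, and (\ref{eq:psi}) becomes a determinant:
\begin{equation}
 \psi=\frac{\det\big(\varphi_{a,x_a}(z_i)\big)_{a,i}}{V(z)}
 =\det\big(\varphi_{a,x_a}[z_1,\ldots,z_i]\big)_{a,i}\,,\qquad
 \varphi_{a,x}(t)=(1-t)^{n-a}\,t^x\,.
\label{eq:det}
\end{equation}
The square brackets denote divided differences. They are polynomials in $z$,
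so the last expression is valid for all $z$. To prove (B), we write this
determinant as a trace of anticommuting matrices. For $\nu=n/2$ this step is
the identity used by Iblisdir {\it et al.} (2007). Smaller values of $\nu$
interpolate between Dirac matrices and fermionic creation operators.

Let $X,Y,Z$ be the Pauli matrices and
$N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For a
$2\times2$ matrix $M$, we define on $(\mathbb C^2)^{\otimes(n-\nu)}$ the
operator
$M_\ell=Z^{\otimes(\ell-1)}\otimes M\otimes 1\otimes\dots\otimes1$. Let
$\gamma_1,\ldots,\gamma_n$ be the list
\begin{equation}
 X_1,\ Y_1,\ \ldots,\ X_\nu,\ Y_\nu,\ N_{\nu+1},\ \ldots,\ N_{n-\nu}\,.
\end{equation}
These matrices anticommute and their squares are $1$ or $0$. The product
$\Pi=\gamma_1\cdots\gamma_n$ has rank $2^\nu$. We put
$B=\Pi^\dagger/\Tr(\Pi^\dagger\Pi)$.

Let $\gamma_I$ be the ordered product over a proper subset $I$ of the indices.
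Then $\Tr(B\gamma_I)=0$. To see this, consider the last tensor factor at which
a generator is missing from $I$. On this factor $\Pi$ acts as $XYZ^\epsilon$
or $NZ^\epsilon$, where $\epsilon$ is the number of generators attached to
later factors. The product $\gamma_I$ acts by the same expression with at
least one of the letters $X,Y,N$ erased. The contribution of this factor to
$\Tr(\Pi^\dagger\gamma_I)$ is then one of $\Tr(YX\,X)$, $\Tr(YX\,Y)$,
$\Tr(YX)$ and $\Tr N^\dagger$, which all vanish.

A product of $n$ generators with a repeated index is zero or $\pm\gamma_I$
with $I$ proper. Consequently $\Tr(B\gamma_{i_1}\cdots\gamma_{i_n})$ is the
signature of $(i_1,\ldots,i_n)$ if this is a permutation, and zero otherwise.
It follows that
\begin{equation}
 \psi=\Tr\big(B\,\Phi_{1,x_1}\cdots\Phi_{n,x_n}\big)\,,\qquad
 \Phi_{a,x}=\sum_{i=1}^n\varphi_{a,x}[z_1,\ldots,z_i]\;\gamma_i\,.
\label{eq:Phi}
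\end{equation}

We now remove the dependence on $a$ and $x$ by storing the numbers of holes
and of particles already read. On the space with basis $|a,m\rangle$,
$0\le a\le n$, $0\le m\le L-n$, tensored with the previous one, let
\begin{align}
 D&=\sum_{a,\ m<L-n}|a,m\rangle\langle a,m+1|\otimes1\,,\nonumber\\
 E&=\sum_{a\ge1,\ m}|a-1,m\rangle\langle a,m|\otimes\Phi_{a,\,a-1+m}\,,\\
 Q&=|n,L-n\rangle\langle0,0|\otimes B\,.\nonumber
\end{align}
The trace (\ref{eq:mpa}) vanishes unless there are $n$ holes. If the $a$-th
hole is preceded by $m$ particles, its position is $a-1+m$, so the trace
reduces to (\ref{eq:Phi}). This proves (B). At half filling and for
$\nu=\lfloor n/2\rfloor$, the dimension is below $2^n$ as soon as $n\ge18$.

\section{Lower Bounds on the Dimension}
\label{sec:lower}

Throughout this section $z$ is regular.

\subsection{The quadratic algebra}

We first remark that the relations (\ref{eq:quad}) had to be abandoned.
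Suppose that they hold in a representation of a non-zero $\psi$. Using
(\ref{eq:lin}) to move the matrices $D$ aside, we see that
$E^{(1)}\cdots E^{(n)}v\ne0$ for some vector $v$. For
$A\subset\{1,\ldots,n\}$, let $E^A$ be the ordered product of the $E^{(j)}$
with $j\in A$. Given a non-trivial linear relation between the vectors $E^Av$,
choose $A$ minimal for inclusion among the sets with a non-zero coefficient,
and apply $E^{A^c}$. All other terms are killed, and the remaining one is a
non-zero multiple of $E^{(1)}\cdots E^{(n)}v$. This is a contradiction. The
$2^n$ vectors are thus independent, and $d\ge2^n$. The representation of
Golinelli and Mallick is the smallest one for their algebra.

\subsection{The rank of the boundary matrix}

We prove (C) by the usual rank argument (Nisan 1991). We cut the ring after
the first $\ell$ sites and regard $\psi$ as a matrix $\Psi$, with rows indexed
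by the left part of the configuration and columns by the right part. Its
entries are $\Tr(QW'W'')$. The matrices $QW'$ have their image in that of $Q$,
so they belong to a space of dimension $d\cdot\rk Q$. Hence
\begin{equation}
 \rk\Psi\le d\cdot\rk Q\,.
\label{eq:flat}
\end{equation}

The matrix $\Psi$ is the direct sum of blocks labelled by the number $k$ of
holes on the left. Let $\psi_A$ denote the Bethe vector built on the variables
$z_i$, $i\in A$. Sorting the permutations by the set
$A=\{\sigma(1),\ldots,\sigma(k)\}$ gives the well-known decomposition (see,
e.g., Sahu and Vidal 2024)
\begin{equation}
 \psi=\sum_{|A|=k}C_A\;\psi_A(x_1,\ldots,x_k)\;
 \psi_{A^c}(x_{k+1}-\ell,\ldots,x_n-\ell)\,,
\end{equation}
with $C_A=\prod_{j\notin A}\big(z_j^\ell\prod_{i\in A}s_{ij}\big)\ne0$. We
show in the appendix that {\it the $\binom nk$ vectors $\psi_A$, $|A|=k$, are
linearly independent on $\ell$ sites if $\ell\ge n+k-1$, or if $q=0$ and
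$\ell\ge n$.} When this applies on both sides of the cut, the block $k$ has
rank $\binom nk$.

If $L\ge4n-2$ we take $\ell=2n-1$. If $q=0$ and $L\ge2n$ we take $\ell=n$. In
both cases every block has rank $\binom nk$, so that $\rk\Psi=2^n$. If only
$L\ge3n-2$, we take $k=\lfloor n/2\rfloor$ and $\ell=n+k-1$. Then
$L-\ell\ge n+(n-k)-1$, and this single block has rank
$\binom n{\lfloor n/2\rfloor}$. With (\ref{eq:flat}), this proves (C).

For the TASEP, (B) saturates (\ref{eq:C}) up to a polynomial factor for all
the ranks $2^\nu$ at once.

\subsection{Matrices independent of the size of the ring}

We turn to (D). Write the configuration as
$D^{m_0}ED^{m_1}\cdots ED^{m_n}$ and take $m_0,\ldots,m_{n-1}$ as independent
variables, with $m_n=L-n-\sum_{b<n}m_b$. Since
$x_a=a-1+m_0+\dots+m_{a-1}$, the term $\psi_\sigma$ is a non-zero constant
times
\begin{equation}
 \prod_{b=0}^{n-1}\zeta_b(\sigma)^{m_b}\,,\qquad
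 \zeta_b(\sigma)=\prod_{a>b}z_{\sigma(a)}\,.
\label{eq:exp}
\end{equation}
By hypothesis, $\zeta_b(\sigma)$ determines the set
$\{\sigma(1),\ldots,\sigma(b)\}$. The $n!$ exponentials (\ref{eq:exp}) are
therefore distinct.

For $m\ge d$, the Jordan form gives $D^m=\sum_\lambda\lambda^mP_\lambda(m)$,
where $\lambda$ runs over the non-zero eigenvalues of $D$ and $P_\lambda$ is a
matrix polynomial of degree less than $d$. When all the $m_b$ are at least
$d$, the trace (\ref{eq:mpa}) is thus a sum of exponentials
$\prod_{b<n}(\lambda_b/\lambda_n)^{m_b}$, multiplied by polynomials of degree
less than $2d$ in each variable.

In each variable, this sum and $\psi$ obey a common linear recursion with
non-zero roots, of order $M\le2d(d^2+2^n)$. For $L$ large enough, the box
$d\le m_b<d+M$ $(b<n)$ consists of configurations with $m_n\ge d$. The two
functions agree on this box, hence they agree as exponential polynomials. In
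particular, for each $\sigma$ there are non-zero eigenvalues
$\lambda_0,\ldots,\lambda_n$ of $D$ such that
$\lambda_b/\lambda_n=\zeta_b(\sigma)$ for all $b$.

Let $n=n_1+n_2+n_3$. The triple
$(\lambda_{n_1},\lambda_{n_1+n_2},\lambda_n)$ determines the partition of
$\{1,\ldots,n\}$ into the first $n_1$, the next $n_2$ and the last $n_3$
values of $\sigma$. There are at most $d^3$ triples, so
$d^3\ge n!/(n_1!\,n_2!\,n_3!)$. The largest of these multinomial coefficients
is at least $3^n/(n+1)^2$, which proves (D).

As $3^{1/3}>2^{1/2}$, the exponent in (\ref{eq:sharp}) cannot be reached for
generic $z$ with matrices $D$ and $E$ that are independent of $L$.

\section{Generalization}
\label{sec:gen}

The regularity assumption in (A) can be dropped at a polynomial cost. Let
$z(t)$ be a polynomial curve of degree $\delta\ge1$ that is regular for one
value of $t$, and hence for all but finitely many. The components of $\psi$
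are polynomials in $t$ of degree less than $\delta nL$. By Lagrange
interpolation, each Taylor coefficient of $\psi$ at $t=0$ is a linear
combination of $\delta nL$ regular Bethe vectors. Taking a direct sum, we
obtain a representation of this coefficient with
\begin{equation}
 d\;\le\;\delta\,nL\,\exp\Big(\frac n2+Cn^{3/4}\ln n\Big)\,.
\end{equation}
Any $z$ can be joined to a regular point by a straight line, so the case
$\delta=1$ covers every Bethe vector, including those with coinciding roots.
If $\psi$ vanishes at $z(0)$, the bound applies to the first non-zero Taylor
coefficient, which is the vector obtained by regularization along the curve.

In section~\ref{sec:main} we used nothing about the numbers $z_i$ and
$s_{ij}$ except that they are non-zero. Statement (A) therefore holds for any
wave function of the form (\ref{eq:psi}) with non-zero parameters. This
includes the regular $n$-magnon Bethe states of the XXX and XXZ chains.

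Finally, the plane waves $z_j^x$ may be replaced by arbitrary functions
$\phi_j(x)$ if the matrices are allowed to depend on the site. We set
$z_i=1$ in (\ref{eq:DE}) and (\ref{eq:weight}), keep the $s_{ij}$ as free
parameters, and represent a hole at $x$ by $\sum_j\phi_j(x)E^{(j)}$. The bound
(\ref{eq:A}) then applies to the generalized Bethe wave functions of Sahu and
Vidal (2024).

\section{Conclusion}

The dimension $2^n$ of the known matrix product form of the Bethe Ansatz is
imposed by the quadratic algebra and by the rank-one boundary matrix. It is
not intrinsic to the Bethe vectors. With a boundary matrix of higher rank,
dimension $e^{n/2+o(n)}$ is enough for all hopping rates. For the TASEP with
regular roots, at any fixed density of holes up to one half, the minimal
dimension is $2^{n/2+o(n)}$.

We have not found the optimal growth rate in the partially asymmetric case.
For regular roots and $L\ge3n-2$, it lies between $\sqrt2\simeq1.41$ and
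$\sqrt e\simeq1.65$. If $D$ and $E$ must not depend on $L$, it lies between
$3^{1/3}\simeq1.44$ and $\sqrt e$ for generic $z$ and all hopping rates. We
also point out that the product $d\cdot\rk Q$ is not reduced, so smaller
matrices do not by themselves give a faster evaluation of the components. It
would be interesting to determine the smallest exact cover, and to know
whether the special form of the ASEP amplitudes allows cancellations like
those of section~\ref{sec:tasep} when $q\ne0$.

\section*{Appendix: Independence of the Partial Bethe Vectors}

We prove the statement used in section~\ref{sec:lower}. Independence of
partial Bethe vectors also enters the circuit construction of Ruiz {\it et
al.} (2024). Here we need it at every regular $z$, since the solutions of
(\ref{eq:bethe}) are not generic.

The case $k=0$ is trivial. For $k\ge1$, let $u=(u_1,\ldots,u_k)$ be variables.
For $0\le x_1<\dots<x_k$, let $\psi_u(x)$ be the symmetric polynomial
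(\ref{eq:psi}) in these variables. We set
\[
 F=\prod_{a<b}f(u_a,u_b)\,,\qquad\bar F=\prod_{a<b}f(u_b,u_a)\,.
\]
Since $p\ne0$, we have $F(0)\ne0$. We write $[u^y]$ for the coefficient of
$u_1^{y_1}\cdots u_k^{y_k}$ in a Taylor series at the origin. We use the
following identity, which is Theorem~2.1 of Tracy and Widom (2008) at time
zero: for strictly increasing $x$ and $y$,
\begin{equation}
 [u^y]\ \frac{V(u)\,\psi_u(x)}{F(u)}=\delta_{xy}\,.
\label{eq:TW}
\end{equation}

Let $T$ be a symmetric polynomial of degree at most $n-k$ in each variable.
We put $P=F\bar F\,T$ if $q\ne0$ and $P=T$ if $q=0$. In both cases $P$ is
symmetric. For $0\le y_1<\dots<y_k$, define $c_y=[u^y]\,(VP/F)$.
\begin{itemize}
\item If $q\ne0$, then $VP/F=V\bar FT$ has degree at most
$2(k-1)+n-k=n+k-2$ in $u_k$.
\item If $q=0$, then $F$ does not contain $u_k$, and $VP/F$ has degree at most
$(k-1)+n-k=n-1$ in $u_k$.
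\end{itemize}
Under our assumption on $\ell$, we thus have $c_y=0$ unless $y_k\le\ell-1$. We
claim that
\begin{equation}
 P=\sum_{0\le y_1<\dots<y_k\le\ell-1}c_y\,\psi_u(y)\,.
\label{eq:span}
\end{equation}
Let $R$ be the difference of the two sides. It is a symmetric polynomial and,
by (\ref{eq:TW}), $[u^y]\,(VR/F)=0$ for all strictly increasing $y$. Suppose
that $R\ne0$, and let $R_0$ be its homogeneous part of lowest degree. The part
of lowest degree of $VR/F$ is $VR_0/F(0)$. This is a non-zero antisymmetric
polynomial, so it contains a monomial with strictly increasing exponents. This
contradiction proves (\ref{eq:span}).

Now assume that $\sum_{|A|=k}\beta_A\psi_A(y)=0$ for all configurations $y$ of
$k$ holes on $\ell$ sites. By (\ref{eq:span}),
$\sum_A\beta_A\,P(z_A)=0$ for every choice of $T$, where
$z_A=(z_i)_{i\in A}$. Fix a set $A_0$ of size $k$ and choose
\[
 T=\prod_{a=1}^k\ \prod_{j\notin A_0}(u_a-z_j)\,.
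\]
Then $P(z_A)=0$ for $A\ne A_0$, whereas $P(z_{A_0})\ne0$ because $z$ is
regular. Hence $\beta_{A_0}=0$, and the vectors $\psi_A$ are linearly
independent.

\section*{References}

\begin{itemize}

\item Alcaraz F.~C. and Lazo M.~J., 2004, {\em The Bethe ansatz as a matrix
product ansatz}, J. Phys. A: Math. Gen. {\bf 37}, L1.

\item Alcaraz F.~C. and Lazo M.~J., 2006, {\em Generalization of the matrix
product ansatz for integrable chains}, J. Phys. A: Math. Gen. {\bf 39}, 11335.

\item Ameli A.~J., Nederlof J., Wang S., 2026, {\em Improved space-time
tradeoffs for permutation problems via extremal combinatorics},
arXiv:2604.05661.

\item Andoni A., Dallant J., Kozma L., Yu H., 2026, {\em Optimal chain
density, entropy, and space-time tradeoffs for the TSP}, arXiv:2607.11311.

\item Dallant J. and Kozma L., 2026, {\em Improved space-time tradeoff for TSP
via extremal set systems}, arXiv:2604.05645.

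\item Derrida B., Evans M.~R., Hakim V., Pasquier V., 1993, {\em Exact
solution of a 1D asymmetric exclusion model using a matrix formulation},
J. Phys. A: Math. Gen. {\bf 26}, 1493.

\item Golinelli O. and Mallick K., 2006, {\em Derivation of a matrix product
representation for the asymmetric exclusion process from algebraic Bethe
ansatz}, arXiv:cond-mat/0604338.

\item Gwa L.-H. and Spohn H., 1992, {\em Bethe solution for the
dynamical-scaling exponent of the noisy Burgers equation}, Phys. Rev. A
{\bf 46}, 844.

\item Hoeffding W., 1963, {\em Probability inequalities for sums of bounded
random variables}, J. Amer. Statist. Assoc. {\bf 58}, 13.

\item Iblisdir S., Latorre J.~I., Or\'us R., 2007, {\em Entropy and exact
matrix product representation of the Laughlin wave function}, Phys. Rev. Lett.
{\bf 98}, 060402 (cond-mat/0609088).

\item Katsura H. and Maruyama I., 2010, {\em Derivation of matrix product
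ansatz for the Heisenberg chain from algebraic Bethe ansatz}, J. Phys. A:
Math. Theor. {\bf 43}, 175003 (arXiv:0911.4215).

\item Koivisto M. and Parviainen P., 2010, {\em A space-time tradeoff for
permutation problems}, Proc. 21st ACM-SIAM Symposium on Discrete Algorithms.

\item Murg V., Korepin V.~E., Verstraete F., 2012, {\em The algebraic Bethe
ansatz and tensor networks}, Phys. Rev. B {\bf 86}, 045125 (arXiv:1201.5627).

\item Nisan N., 1991, {\em Lower bounds for non-commutative computation},
Proc. 23rd ACM Symposium on Theory of Computing.

\item Ruiz R., Sopena A., Gordon M.~H., Sierra G., L\'opez E., 2024, {\em The
Bethe ansatz as a quantum circuit}, Quantum {\bf 8}, 1356 (arXiv:2309.14430).

\item Sahu S. and Vidal G., 2024, {\em Fractal decompositions and tensor
network representations of Bethe wavefunctions}, arXiv:2412.00923.

\item Silvi P., Rossini D., Fazio R., Santoro G.~E., Giovannetti V., 2012,
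{\em Matrix product state representation for Slater determinants and
configuration interaction states}, arXiv:1205.4154.

\item Tracy C.~A. and Widom H., 2008, {\em Integral formulas for the
asymmetric simple exclusion process}, Commun. Math. Phys. {\bf 279}, 815;
erratum {\bf 304}, 875 (2011); corrected version in arXiv:0704.2633.

\end{itemize}

\end{document}
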